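\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,body={16cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ts}{\mathsf T}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\medskip\noindent\ignorespaces}

\title[Perfect fluids near Kasner singularities]{A short proof of existence and stability for
perfect fluids near Kasner singularities}
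\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Beyer and Oliynyk showed that, when the squared speed of sound lies between the largest Kasner
exponent and one, the Euler equations on a Kasner spacetime can be solved with freely prescribed
data at the singularity, and that the resulting solutions are nonlinearly stable. We give a short
proof that needs no Fuchsian existence theory. In terms of the specific volume and the covariant
momentum per particle, the equations have no undifferentiated terms and their coefficients are
continuous at the singularity. One two-sided energy inequality then gives existence, uniqueness
and stability. The argument requires fewer derivatives than the original, allows large Cauchy data
close to the singularity, and shows that the asymptotic data are Lipschitz functions of the Cauchy
data.
\end{abstract}

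\maketitle

\section{Introduction}

\subsubsection*{Fluids near the Kasner big bang}
Let $\Sigma$ be a three-torus with periodic coordinates $x^i$, and equip $(0,\infty)\times\Sigma$
with the metric
\begin{equation}\label{eq:metric}
  g=-dt^2+\sum_{i=1}^3t^{2p_i}(dx^i)^2,\qquad p_1\le p_2\le p_3,\qquad p_1+p_2+p_3=1.
\end{equation}
No condition on $\sum p_i^2$ is needed, so the vacuum Kasner and the Kasner-scalar field spacetimes
are treated together. We consider a perfect fluid with density $\rho>0$, four-velocity $u$ and
pressure $\kappa\rho$, where $\kappa=c_s^2$ is the squared speed of sound. The Euler equations are
\begin{equation}\label{eq:Euler}
  \nabla_\alpha\Ts^{\alpha\beta}=0,\qquad
  \Ts^{\alpha\beta}=(1+\kappa)\rho\,u^\alpha u^\beta+\kappa\rho\,g^{\alpha\beta}.
\end{equation}
As in \cite{Frauendiener,Walton,BO}, we encode the fluid in a future directed timelike vector field
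$V$ through\footnote{Differentiating $\Ts$ gives
$\nabla_\delta\Ts^\delta{}_\alpha=(1+\kappa)\rho\,|V|^{-2}A^\delta_{\alpha\beta}\nabla_\delta V^\beta$,
where
$A^\delta_{\alpha\beta}=\frac{3\kappa+1}{\kappa}|V|^{-2}V_\alpha V_\beta V^\delta
+V^\delta g_{\alpha\beta}+2g^\delta{}_{(\beta}V_{\alpha)}$.
So \eqref{eq:Euler} is equivalent to the system
$A^\delta_{\alpha\beta}\nabla_\delta V^\beta=0$ studied in \cite{BO}.}
\[
  |V|=\sqrt{-V_\alpha V^\alpha},\qquad u=V/|V|,\qquad \rho=\rho_0|V|^{-(1+\kappa)/\kappa}.
\]
The constant $\rho_0>0$ drops out of the equations, and we take $\rho_0=1/(1+\kappa)$. The rescaled
components $W=(W^0,W^1,W^2,W^3)$ of $V$ are defined by
\begin{equation}\label{eq:W}
  V=t^{\kappa}W^0\partial_t+\sum_{i=1}^3t^{2(\kappa-p_i)}W^i\partial_i .
\end{equation}

Our aim is to give a simpler proof of the following theorem of Beyer and Oliynyk
\cite[Theorem~1.1]{BO}.

\begin{thm}[Informal version]\label{thm:informal}
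Suppose that
\begin{equation}\label{eq:stable}
  p_3<\kappa<1 .
\end{equation}
For all sufficiently regular $W_*\colon\Sigma\to\R^4$ with $W_*^0>0$, the Euler equations have a
solution near $t=0$, unique in a suitable class, such that $W\to W_*$ and
$t^{-\kappa}|V|\to W_*^0$ as $t\searrow0$. Small perturbations of its Cauchy data generate
solutions that exist down to $t=0$ and belong to the same family, with asymptotic data close to
$W_*$.
\end{thm}

The precise statements are Theorems~\ref{thm:forward} and~\ref{thm:backward} and
Corollary~\ref{cor:stability}. They contain the two theorems that make up the precise version in
\cite{BO}, with all their Sobolev indices and decay rates, as we check in
Section~\ref{sec:comparison}. Condition \eqref{eq:stable} is assumed throughout. It implies
$\kappa>1/3$.

The role of this condition was identified in Gowdy symmetry in \cite{BL17}; see also \cite{BOO}.
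Later work has treated the coupling to gravity near FLRW solutions \cite{BO23} and the regime
$\kappa<p_3$ \cite{Beyer26}. As far as we know, \cite{BO} contains the only previous proof of
Theorem~\ref{thm:informal}. That proof rests on two general existence theorems for Fuchsian
systems, one for each time direction. Their hypotheses are verified from the explicit coefficient
matrices of the Euler equations. A further induction, whose length is unbounded as
$\kappa\searrow p_3$, then improves the decay of the perturbed solutions until $W$ is seen to
converge.

\subsubsection*{Forward and backward estimates from one energy}
A different choice of unknowns makes these steps unnecessary. Particle number and the three momenta
associated with the Killing fields $\partial_i$ are conserved. We therefore use the coordinate
volume per particle $\nu$ and the covariant momentum per particle $\xi$. In the time
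$\tau=t^{1-\kappa}/(1-\kappa)$, the Euler equations become
\[
  (\partial_\tau+v\cdot\partial)\nu=\nu\operatorname{div}v,\qquad
  (\partial_\tau+v\cdot\partial)\xi=-\nu\,\partial\Pi ,
\]
where $v$ and $\Pi$ are smooth functions of $\nu$, $\xi$ and the three small parameters
$\eps_i=t^{\kappa-p_i}$. Nothing in this system blows up at $\tau=0$. Only its hyperbolicity
degenerates there.

The linearisation about $(\nu,\xi)=(1,0)$ shows how to deal with the degeneracy. It is the
Tricomi-type system
\[
  \partial_\tau\nu=\sum_j\eps_j^2\partial_j\xi_j,\qquad \partial_\tau\xi_i=\kappa\,\partial_i\nu .
\]
Each $\eps_i$ is a multiple of a power $\tau^{b_i}$, with $b_1\ge b_2\ge b_3>0$. Hence the energy
$\Ec^2=\int_\Sigma(\kappa\nu^2+\sum_i\eps_i^2\xi_i^2)$ satisfies
\begin{equation}\label{eq:model}
  0\le\partial_\tau\Ec\le\frac{b_1}{\tau}\,\Ec .
\end{equation}
The lower bound controls $\nu$ and its spatial derivatives towards the singularity. A single
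integration of the second equation then controls $\xi$, at the cost of one derivative. The upper
bound shows that a sufficiently accurate approximate solution at $\tau=0$ can be corrected to an
exact one in only one way. Since the equations are regular, ordinary Picard iteration supplies the
approximation. We show that \eqref{eq:model} holds for the nonlinear equations up to integrable
errors, and then follow this outline.

The tools are not new. The momentum $\xi$ is the spatial part of the classical enthalpy current
\cite{Lichnerowicz}, and symmetrising with the Hessian of an energy goes back to
\cite{Godunov,FL}. As in \cite{BO}, we improve the leading order term by iteration and approximate
the singular problem by regular Cauchy problems, the latter idea coming from \cite{BL10,ABIL}.
Combining such a reduction with a singular Gr\"onwall inequality is also standard for weakly
hyperbolic equations \cite{Reissig}. The favourable sign in the backward direction underlies
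\cite{Oliynyk,BOO}. Top order energy estimates are paired with lower order transport estimates in
work on stable big bang formation such as \cite{FRS}, and a small initial time replaces small data
in \cite{Beyer26}. Our contribution is the observation that, in the variables $(\nu,\xi)$, the
whole of Theorem~\ref{thm:informal} reduces to one elementary estimate. The general Fuchsian
theorems of \cite{BO,BOO} are neither used nor reproved.

\subsubsection*{Outline of the paper}
Section~\ref{sec:system} derives the regular form of the equations and proves the energy estimate,
Proposition~\ref{prop:energy}. Section~\ref{sec:Euler} applies it, first to the singular initial
value problem and then to stability.

\section{A regular form of the Euler equations and the energy estimate}\label{sec:system}

\subsection{Preliminaries}

\subsubsection{Time coordinate and weights}
We set
\[
  \tau=\frac{t^{1-\kappa}}{1-\kappa},\qquad b_i=\frac{\kappa-p_i}{1-\kappa},\qquad
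  \eps_i=t^{\kappa-p_i}=\bigl((1-\kappa)\tau\bigr)^{b_i},
\]
so that $b_1\ge b_2\ge b_3>0$, and
\[
  D=\diag(1,\eps_1,\eps_2,\eps_3),\qquad B=\diag(0,b_1,b_2,b_3).
\]
All fields are regarded as functions of $(\tau,x)$ with $\tau\le1$. We write $a\lesssim b$ for
$a\le Cb$, and constants may always depend on $\kappa$, the $p_i$ and $\Sigma$. Note that
\begin{equation}\label{eq:D}
  \partial_\tau D=\tau^{-1}BD,\qquad \eps_i\le\tau^{b_3},\qquad
  |Dy|\le|y|\lesssim\tau^{-b_1}|Dy|\quad(y\in\R^4).
\end{equation}

\subsubsection{Sobolev spaces and calculus inequalities}
The symbols $\partial$ and $\operatorname{div}$ denote the coordinate gradient and divergence on
$\Sigma$. The norm of $H^r=H^r(\Sigma)$ is given by
$\norm{f}_r^2=\sum_{|\alpha|\le r}\int_\Sigma|\partial^\alpha f|^2dx$, and $\norm{\cdot}_{C^1}$ is
the norm of $C^1(\Sigma)$. For a time interval $I$, we put
\[
  X^r(I)=C^0(I,H^r)\cap C^1(I,H^{r-1}).
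\]
We use the following standard facts; see \cite[Ch.~13]{Taylor}. For $r\ge2$, $H^r$ is an algebra
and embeds in $C^{r-2}(\Sigma)$. If $G$ is smooth, and $f,\bar f$ range over a bounded subset of
$H^r$, $r\ge2$, with values in a fixed compact subset of the domain of $G$, then
\begin{equation}\label{eq:Moser}
  \norm{G(f)}_r\lesssim1,\qquad \norm{G(f)-G(\bar f)}_r\lesssim\norm{f-\bar f}_r .
\end{equation}
Finally, the Leibniz rule and the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:comm}
  \norm{[\partial^\alpha,a]\partial_jf}_0\lesssim\norm{a}_r\norm{f}_{|\alpha|},
  \qquad r\ge3,\quad|\alpha|\le r .
\end{equation}

\subsubsection{Local theory}\label{sec:local}
Consider a system $\partial_\tau U+\sum_ja^j(\tau,U)\partial_jU=f(\tau,U)$ whose coefficients are
smooth for $\tau>0$ and $U$ in an open convex set $\Omega$. Suppose there is a smooth, symmetric,
positive definite matrix $S(U)$ for which all $Sa^j$ are symmetric. Then the following hold; see
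\cite[Ch.~16, \S\S1--2]{Taylor} or \cite[Ch.~2]{Majda}. Any $\Omega$-valued data in $H^r$, $r\ge3$,
given at a positive time, generate a solution in $X^r(I)$ on an open interval $I$ containing that
time. The solution extends past a positive endpoint of $I$ if it stays bounded in $H^r$ with values
in a compact subset of $\Omega$. Two classical (that is, $C^1$) solutions on $I\times\Sigma$ that
agree at one time are equal. This is the only existence theory we need.

\subsection{The regular form of the equations}\label{sec:variables}
The field \eqref{eq:W} is future directed and timelike exactly when
$W^0>(\sum_i(\eps_iW^i)^2)^{1/2}$. For such $W$, define
\[
  h=\Bigl((W^0)^2-\sum_i(\eps_iW^i)^2\Bigr)^{-1/2},\quad E=h^2W^0,\quad
  \nu=\frac{h^{1-1/\kappa}}{E},\quad \xi_i=h^2W^i,\quad \eta_i=\eps_i\xi_i .
\]
Our unknown and its weighted version are
\[
  Z=(\nu,\xi)\quad\text{and}\quad U=DZ=(\nu,\eta),
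\]
both with values in $\Omega=(0,\infty)\times\R^3$. We have $E=\sqrt{h^2+|\eta|^2}$, and hence
\begin{equation}\label{eq:nu}
  \nu^{-1}=h^{1/\kappa-1}\sqrt{h^2+|\eta|^2}.
\end{equation}
Since $\kappa<1$, the right side has a positive $h$-derivative and increases from $0$ to $\infty$.
Therefore $h$, $E$ and
\[
  \Pi=\frac{\kappa}{1+\kappa}\,h^{1+1/\kappa},\qquad w=\frac{\eta}{E}
\]
are smooth functions of $U\in\Omega$ alone, and $h$ and $E$ are even in $\eta$.

It follows that $W\mapsto Z$ is a diffeomorphism onto $\Omega$ for every $\eps\in\R^3$, with inverse
\[
  W=\Phi_\eps(Z)=h^{-2}(E,\xi),\qquad\text{in particular}\qquad
  \Phi_0(Z)=(\nu^\kappa,\nu^{2\kappa}\xi).
\]
Both maps are jointly smooth in $\eps$ and their argument, also at $\eps=0$. The vectors $U$ and
$DW=h^{-2}(E,\eta)$ are related by the time-independent diffeomorphism $\Phi_{(1,1,1)}$. As
$\Phi_\eps$ is even in $\eps$, Taylor's formula and \eqref{eq:Moser} give
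\begin{equation}\label{eq:WZ}
  \norm{W-\Phi_0(Z)}_r\lesssim\tau^{2b_3}
\end{equation}
whenever $\norm{Z}_r$, $r\ge2$, and $\sup\nu^{-1}$ are bounded.

\begin{lemma}\label{lem:regular}
Set $v^j=\eps_jw_j$. The Euler equations \eqref{eq:Euler} are equivalent to
\begin{equation}\label{eq:Z}
  (\partial_\tau+v\cdot\partial)\nu=\nu\operatorname{div}v,\qquad
  (\partial_\tau+v\cdot\partial)\xi=-\nu\,\partial\Pi .
\end{equation}
\end{lemma}

\begin{proof}
Contract \eqref{eq:Euler} with the basis $u,\partial_1,\partial_2,\partial_3$. As the $\partial_i$
are Killing fields, we obtain the equivalent equations
\[
  \nabla_\alpha\bigl(\rho^{1/(1+\kappa)}u^\alpha\bigr)=0,\qquad
  \partial_\alpha\bigl(\sqrt{-\det g}\;\Ts^\alpha{}_i\bigr)=0 .
\]
We have $|V|=t^\kappa/h$, so in the coordinates $(\tau,x)$,
\[
  \sqrt{-\det g}=t^{1+\kappa},\qquad (1+\kappa)\rho=\frac{h^{1+1/\kappa}}{t^{1+\kappa}},\qquad
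  u=\frac{E}{t^\kappa h}(\partial_\tau+v\cdot\partial),\qquad u_i=\frac{t^\kappa\xi_i}{h}.
\]
On substitution, the powers of $t$ cancel and leave
\[
  \partial_\tau(\nu^{-1})+\operatorname{div}(\nu^{-1}v)=0,\qquad
  \partial_\tau(\nu^{-1}\xi_i)+\operatorname{div}(\nu^{-1}\xi_iv)+\partial_i\Pi=0 .
\]
By the product rule, this is \eqref{eq:Z}.
\end{proof}

We abbreviate \eqref{eq:Z} as $\partial_\tau Z=F(\tau,Z)$. The right side is linear in
$\partial Z$, with coefficients that are smooth functions of $(\eps,Z)\in\R^3\times\Omega$. In
particular, constants are solutions. By \eqref{eq:Moser}, $F(\tau,Z)\in H^{r-1}$ depends
continuously on $\tau\in[0,1]$ and $Z\in H^r$ for $r\ge3$, and
\begin{equation}\label{eq:F}
  \norm{F(\tau,Z)}_{r-1}\lesssim1,\qquad
  \norm{F(\tau,Z)-F(\tau,\bar Z)}_{r-1}\lesssim\norm{Z-\bar Z}_r ,
\end{equation}
uniformly in $\tau\in[0,1]$, whenever $\norm{Z}_r$, $\norm{\bar Z}_r$, $\sup\nu^{-1}$ and
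$\sup\bar\nu^{-1}$ are bounded.

\begin{lemma}\label{lem:symmetric}
Multiplied by $D$, the system \eqref{eq:Z} reads
\begin{equation}\label{eq:U}
  \partial_\tau U+\sum_j\eps_jA^j(U)\partial_jU=\frac1\tau BU
\end{equation}
with $A^j$ smooth on $\Omega$. There is a smooth, symmetric, positive definite matrix $S(U)$ on
$\Omega$ such that each $SA^j$ is symmetric and $S(\nu,0)$ is diagonal.
\end{lemma}

\begin{proof}
Let $S$ be the Jacobian matrix of the map $(\nu,\eta)\mapsto(-\Pi,w)$. Let $J^j$ be the
$4\times4$ matrix whose $(0,j)$ and $(j,0)$ entries are $1$ and whose other entries vanish. Then
\eqref{eq:Z} and \eqref{eq:D} give \eqref{eq:U} with $A^j=w_j\,\mathrm{id}-\nu J^jS$.

Regard $E=\sqrt{h^2+|\eta|^2}$ as a function of $(\Pi,\eta)$. Since $d\Pi=h^{1/\kappa}dh$, we have
\[
  dE=\nu\,d\Pi+w\cdot d\eta,\qquad\text{hence}\qquad d(E-\nu\Pi)=-\Pi\,d\nu+w\cdot d\eta .
\]
So $S$ is the Hessian of $E-\nu\Pi$ with respect to $(\nu,\eta)$. It is therefore symmetric, and so
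is $SA^j=w_jS-\nu SJ^jS$. When we insert $\nu=E_\Pi$ and $w=E_\eta$ in its quadratic form, the
mixed terms cancel:
\[
  dU\cdot S\,dU=-d\nu\,d\Pi+d\eta\cdot dw
  =-E_{\Pi\Pi}\,d\Pi^2+\frac{|d\eta|^2-(w\cdot d\eta)^2}{E}.
\]
This is positive definite because $E_{\Pi\Pi}=\partial\nu/\partial\Pi<0$ by \eqref{eq:nu}, and
$|w|<1$. At $\eta=0$, $w$ vanishes and $d\Pi$ is a multiple of $d\nu$, so $S$ is diagonal there.
\end{proof}

In particular, the local theory of Section~\ref{sec:local} applies for $\tau>0$.

\subsection{The forward and backward estimates}
The next proposition compares a solution with an arbitrary second field. It uses the
time-dependent norm
\[
  \Nc_r(Z)=\norm{DZ}_r+\norm{\xi}_{r-1}\le2\norm{Z}_r .
\]

\begin{proposition}\label{prop:energy}
Suppose $M\ge1$, $R>0$, and $r=0$ or $r\in\mathbb Z_{\ge3}$. There exist $C_0=C_0(M)\ge1$ and
$T_0=T_0(M,R,r)>0$ with the following property. Let $Z=(\nu,\xi)$ solve \eqref{eq:Z} on
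$I=[\tau_1,\tau_2]\subset(0,T_0]$, let $\bar Z=(\bar\nu,\bar\xi)$ be a second field, and put
\[
  Y=D(Z-\bar Z),\qquad \Rc=\partial_\tau\bar Z-F(\tau,\bar Z).
\]
Assume that, on $I$, we have $M^{-1}\le\nu,\bar\nu\le M$ and
\begin{alignat*}{3}
  &Z\in X^r(I),\ \bar Z\in X^{r+1}(I),\qquad&&\Nc_r(Z),\ \Nc_{r+1}(\bar Z)\le R
  \qquad&&\text{if }r\ge3,\\
  &Z,\bar Z\in C^1(I\times\Sigma),&&\norm{Z}_{C^1},\ \norm{\bar Z}_{C^1}\le R&&\text{if }r=0 .
\end{alignat*}
Then
\begin{equation}\label{eq:fwd}
  \tau_2^{-b_1}\norm{Y(\tau_2)}_r\le C_0\Bigl(\tau_1^{-b_1}\norm{Y(\tau_1)}_r
  +\int_{\tau_1}^{\tau_2}\tau^{-b_1}\norm{\Rc(\tau)}_r\,d\tau\Bigr).
\end{equation}
If $r\ge3$ and $\Rc=0$, then also
\begin{equation}\label{eq:bwd}
  \Nc_r(Z-\bar Z)(\tau_1)\le C_0\,\Nc_r(Z-\bar Z)(\tau_2).
\end{equation}
\end{proposition}

\begin{proof}
In this proof, $C$ and the implicit constants depend only on $M$, $R$ and $r$. The hypotheses bound
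$\xi$, $\bar\xi$ and $\partial U$ pointwise. By \eqref{eq:D} and \eqref{eq:U}, it follows that
\begin{equation}\label{eq:pointwise}
  |\eta|\lesssim\tau^{b_3},\qquad|\partial U|\lesssim1,\qquad
  |\partial_\tau U|\lesssim\tau^{b_3-1}.
\end{equation}
Take $T_0$ so small that $|\eta|\le1$. Then $S=S(U)$ satisfies $c^{-2}\le S\le c^2$ for a constant
$c\ge1$ that depends only on $M$. The positive diagonal matrix $S_0=S(\nu,0)$ satisfies
$0\le S_0B\le b_1S_0$, and $|S-S_0|\lesssim\tau^{b_3}$. Hence
\begin{equation}\label{eq:SB}
  -C\tau^{b_3}|y|^2\le y\cdot SBy\le b_1\,y\cdot Sy+C\tau^{b_3}|y|^2,\qquad y\in\R^4 .
\end{equation}

The field $\bar U=D\bar Z$ satisfies \eqref{eq:U} with $D\Rc$ added to the right side. So, for
$|\alpha|\le r$, the derivative $Y_\alpha=\partial^\alpha Y$ solves
\[
  \partial_\tau Y_\alpha+\sum_j\eps_jA^j(U)\partial_jY_\alpha
  =\frac1\tau BY_\alpha-G_\alpha-D\partial^\alpha\Rc ,
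\]
where
\[
  G_\alpha=\sum_j\eps_j\Bigl([\partial^\alpha,A^j(U)]\partial_jY
  +\partial^\alpha\bigl((A^j(U)-A^j(\bar U))\partial_j\bar U\bigr)\Bigr).
\]
We have $\norm{G_\alpha}_0\lesssim\tau^{b_3}\norm{Y}_r$. For $r\ge3$ this follows from
\eqref{eq:Moser}, \eqref{eq:comm} and $\norm{\bar U}_{r+1}\le R$. For $r=0$ there is no commutator,
and it follows from the mean value theorem and the pointwise bound on $\partial\bar U$.

Define $\Ec^2=\sum_{|\alpha|\le r}\int_\Sigma Y_\alpha\cdot SY_\alpha\,dx$. Since $S$ and $SA^j$ are
symmetric, integration by parts gives\footnote{At top order, this identity is justified as usual by
Friedrichs' mollifier lemma, which applies because $U$ is $C^1$.}
\[
  \frac12\partial_\tau\Ec^2=\sum_{|\alpha|\le r}\int_\Sigma Y_\alpha\cdot\Bigl[\frac1\tau SBY_\alpha
  +\frac12\Bigl(\partial_\tau S+\sum_j\eps_j\partial_j(SA^j)\Bigr)Y_\alpha
  -S(G_\alpha+D\partial^\alpha\Rc)\Bigr]dx .
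\]
We use \eqref{eq:SB} for the first term and \eqref{eq:pointwise} for the second. Wherever $\Ec>0$,
we obtain the nonlinear version of \eqref{eq:model}:
\begin{equation}\label{eq:twosided}
  -C\tau^{b_3-1}\Ec-c\norm{\Rc}_r\;\le\;\partial_\tau\Ec\;\le\;
  \frac{b_1}{\tau}\Ec+C\tau^{b_3-1}\Ec+c\norm{\Rc}_r .
\end{equation}
Because $b_3>0$, we can shrink $T_0$ so that $\exp(CT_0^{b_3}/b_3)\le2$. The upper bound and
Gr\"onwall's inequality for $\tau^{-b_1}\Ec$ then give \eqref{eq:fwd} with the constant $2c^2$. If
$\Rc=0$, the lower bound gives
\begin{equation}\label{eq:Ybwd}
  \norm{Y(\tau)}_r\le2c^2\norm{Y(\tau_2)}_r,\qquad\tau\in I .
\end{equation}

It remains to estimate $\zeta=\xi-\bar\xi$ when $r\ge3$ and $\Rc=0$. By \eqref{eq:Z},
\[
  (\partial_\tau+v\cdot\partial)\zeta
  =-(v-\bar v)\cdot\partial\bar\xi-(\nu\,\partial\Pi-\bar\nu\,\partial\bar\Pi).
\]
Here $w$ and $\Pi$ are smooth functions of $U$, and $\norm{\bar\xi}_r\le R$. So \eqref{eq:Moser}
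shows that $\norm{v}_r\lesssim1$ and that the right side is bounded by $C\norm{Y}_r$ in $H^{r-1}$.
Taking the $H^{r-1}$ inner product with $\zeta$, integrating by parts and using \eqref{eq:comm}, we
find
\[
  \bigl|\partial_\tau\norm{\zeta}_{r-1}^2\bigr|
  \lesssim\norm{\zeta}_{r-1}\bigl(\norm{\zeta}_{r-1}+\norm{Y}_r\bigr).
\]
For small $T_0$, Gr\"onwall's inequality and \eqref{eq:Ybwd} yield
$\norm{\zeta(\tau_1)}_{r-1}\le2\norm{\zeta(\tau_2)}_{r-1}+\norm{Y(\tau_2)}_r$. Adding
\eqref{eq:Ybwd} proves \eqref{eq:bwd} with $C_0=2c^2+1$.
\end{proof}

\section{Existence and stability on Kasner backgrounds}\label{sec:Euler}

From now on, we call $W$ a solution if the field \eqref{eq:W} is future directed and timelike and
solves \eqref{eq:Euler}.

\subsection{Singular initial value problem}

\subsubsection{Statement of the theorem}

\begin{thm}[Fluids with prescribed asymptotic data]\label{thm:forward}
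Suppose $k\ge3$ and $\ell>b_1$ are integers, and $W_*\in H^{k+\ell}$ satisfies $W_*^0>0$. Then, for
some $T>0$, there is a solution $W\in X^k((0,T])$ with
\begin{equation}\label{eq:decay}
  \norm{W(\tau)-W_*}_k\lesssim\tau+\tau^{2b_3}+\tau^{\ell-b_1}.
\end{equation}
Moreover, let $\tilde W$ be a classical solution on an interval $(0,\tilde T]$ such that either
\begin{enumerate}
\item[(a)] $\norm{D(\tilde W-W)}_{C^1}=o(\tau^{b_1})$ as $\tau\searrow0$, or
\item[(b)] $\tilde W$ is bounded in $H^{k+\ell}$ and converges uniformly to $W_*$ as
$\tau\searrow0$.
\end{enumerate}
Then $\tilde W=W$ wherever both are defined.
\end{thm}

Alternative (a) contains the uniqueness class of \cite{BO}. Alternative (b) requires no rate of
convergence, and we will use it to identify the perturbed solutions.

\subsubsection{Proof of Theorem~\ref{thm:forward}}
Put $m=k+\ell$ and $Z_*=\Phi_0^{-1}(W_*)\in H^m$. Fix $\delta>0$ and $M\ge1$ such that
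$\norm{Z-Z_*}_k\le2\delta$ implies $M^{-1}\le\nu\le M$. We shrink $T$ finitely many times below,
which does not affect the constants.

\step{Step 1: Picard iteration}
Define
\[
  Z_0=Z_*,\qquad Z_{n+1}(\tau)=Z_*+\int_0^\tau F(\theta,Z_n(\theta))\,d\theta,\qquad 0\le n<\ell .
\]
By induction and the first bound in \eqref{eq:F}, for small $T$ we have
$Z_n\in C^1([0,T],H^{m-n})$ and $\norm{Z_n-Z_*}_{m-n}\le C\tau\le\delta$. Since
$\partial_\tau(Z_{n+1}-Z_n)=F(\tau,Z_n)-F(\tau,Z_{n-1})$ for $n\ge1$, induction and the second bound
give
\[
  \norm{\partial_\tau(Z_{n+1}-Z_n)}_{m-n-1}\lesssim\tau^n,\qquad0\le n<\ell .
\]
We take $\bar Z=Z_{\ell-1}$. Its residual is $\Rc=\partial_\tau(Z_{\ell-1}-Z_\ell)$, and so
\begin{equation}\label{eq:approx}
  \norm{\bar Z-Z_*}_{k+1}\le C\tau\le\delta,\qquad\norm{\Rc}_k\lesssim\tau^{\ell-1}.
\end{equation}

\step{Step 2: Existence}
For $\sigma\in(0,T)$, let $Z^\sigma$ be the solution of \eqref{eq:Z} with
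$Z^\sigma(\sigma)=\bar Z(\sigma)$. As long as $\norm{Z^\sigma-\bar Z}_k\le\delta$, the hypotheses of
Proposition~\ref{prop:energy} hold with $r=k$ and with $R$ independent of $\sigma$, provided $T$ is
small. As $\ell>b_1$, \eqref{eq:fwd}, \eqref{eq:approx} and \eqref{eq:D} then give, for
$\tau\ge\sigma$,
\begin{equation}\label{eq:remainder}
  \norm{D(Z^\sigma-\bar Z)}_k\lesssim\tau^{b_1}\int_0^\tau\theta^{\ell-1-b_1}d\theta
  \lesssim\tau^\ell,\qquad
  \norm{Z^\sigma-\bar Z}_k\le C\tau^{\ell-b_1},
\end{equation}
uniformly in $\sigma$. Choose $T$ with $CT^{\ell-b_1}\le\delta/2$. By continuity and the
continuation criterion, each $Z^\sigma$ exists and obeys \eqref{eq:remainder} on all of
$[\sigma,T]$.

For $\sigma'<\sigma\le\tau$, apply \eqref{eq:fwd} with $r=0$ to the two solutions $Z^{\sigma'}$ and
$Z^\sigma$. This gives
\[
  \norm{(Z^{\sigma'}-Z^\sigma)(\tau)}_0
  \lesssim\sigma^{-b_1}\norm{D(Z^{\sigma'}-\bar Z)(\sigma)}_0\lesssim\sigma^{\ell-b_1}.
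\]
By interpolation with the $H^k$ bound, $Z^\sigma$ converges in $C^1(\Sigma)$ as $\sigma\searrow0$,
locally uniformly on $(0,T]$. By \eqref{eq:Z}, the time derivatives converge locally uniformly as
well. The limit $Z$ is thus a classical solution, and it satisfies \eqref{eq:remainder} by weak
lower semicontinuity of the norm. Near any given time, $Z$ coincides with the local $H^k$ solution
launched from that time, so $Z\in X^k((0,T])$. Finally, \eqref{eq:approx} and \eqref{eq:remainder}
give $\norm{Z-Z_*}_k\lesssim\tau+\tau^{\ell-b_1}$. By \eqref{eq:Moser} and \eqref{eq:WZ},
$W=\Phi_\eps(Z)$ satisfies \eqref{eq:decay}.

\step{Step 3: Uniqueness}
Let $\tilde Z=\Phi_\eps^{-1}(\tilde W)$, and consider only small $\tau$. Under either hypothesis,
$\tilde W$ is bounded in $C^1(\Sigma)$ and converges uniformly to $W_*$; in case (a) this follows
from \eqref{eq:D} and \eqref{eq:decay}. So $\tilde Z$ is bounded in $C^1(\Sigma)$ and converges
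uniformly to $Z_*$. We claim that
\begin{equation}\label{eq:small}
  \norm{D(\tilde Z-Z)}_0=o(\tau^{b_1}).
\end{equation}
In case (a), this holds because $DZ$ is a fixed smooth function of $DW$. In case (b), we have
$\tilde Z=Z_*+\int_0^\tau F(\theta,\tilde Z)\,d\theta$. Subtracting the Picard iterates and using
\eqref{eq:F} inductively, we get $\norm{\tilde Z-Z_n}_{m-n-1}\lesssim\tau^{n+1}$ for $0\le n<\ell$.
Thus $\norm{\tilde Z-\bar Z}_k\lesssim\tau^\ell$, and \eqref{eq:small} follows from
\eqref{eq:remainder}.

Now apply \eqref{eq:fwd} with $r=0$ to $Z$ and $\tilde Z$, and let $\tau_1\searrow0$. By
\eqref{eq:small}, $\tilde Z=Z$ for small $\tau$. Uniqueness for the regular Cauchy problem extends
this to the common interval of definition.\hfill$\Box$

\subsection{Stability}
Towards the singularity, the data need not be close to any reference solution. We therefore prove a
statement about arbitrary bounded data, and obtain stability as a special case.

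\begin{thm}[Evolution towards the singularity]\label{thm:backward}
Suppose $s\ge4$ is an integer and $L\ge1$. There exist $T_1,C>0$ such that, for every
$T\in(0,T_1]$ and every $W_T\in H^s$ with
\begin{equation}\label{eq:data}
  \norm{W_T}_s\le L,\qquad W_T^0\ge1/L,
\end{equation}
there is a unique solution $W\in X^s((0,T])$ with $W(T)=W_T$. It satisfies
$\norm{DW}_s+\norm{W}_{s-1}\le C$. Moreover:
\begin{enumerate}
\item There is a $W(0)\in H^{s-1}$ with $W^0(0)>0$ such that
\[
  \norm{W^0(\tau)-W^0(0)}_{s-1}\le C(\tau^{1+b_3}+\tau^{2b_3}),\qquad
  \norm{W(\tau)-W(0)}_{s-2}\le C(\tau+\tau^{2b_3}).
\]
\item If $s\ge k+\ell+1$ with $k,\ell$ as in Theorem~\ref{thm:forward}, then $W$ agrees with the
solution given by that theorem for the asymptotic data $W(0)$.
\item If $\tilde W$ is generated by other data $\tilde W_T$ at time $T$ that satisfy
\eqref{eq:data}, then
\[
  \norm{W^0(0)-\tilde W^0(0)}_{s-1}+\norm{W(0)-\tilde W(0)}_{s-2}\le C\norm{W_T-\tilde W_T}_{s-1}.
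\]
\end{enumerate}
\end{thm}

\begin{cor}[Nonlinear stability]\label{cor:stability}
Suppose $k\ge3$, $\ell>b_1$ and $s\ge k+\ell+1$ are integers. Let $W_S$ be the solution from
Theorem~\ref{thm:forward} for asymptotic data $W_*\in H^{s+\ell}$ with $W_*^0>0$. There exist
$\delta,C>0$ such that, for all sufficiently small $T$ and all $V_0$ with $\norm{V_0}_s\le\delta$,
the solution $W_C$ with $W_C(T)=W_S(T)+V_0$ has all the properties listed in
Theorem~\ref{thm:backward}, and
\begin{equation}\label{eq:close}
  \norm{W_C^0(0)-W_*^0}_{s-1}+\norm{W_C(0)-W_*}_{s-2}\le C\norm{V_0}_{s-1}.
\end{equation}
\end{cor}

\begin{proof}
Theorem~\ref{thm:forward}, with $s$ in place of $k$, gives a solution that converges to $W_*$ in
$H^s$. By alternative (b), it is $W_S$. So, for small $\delta$ and $T$, both $W_S(T)$ and
$W_S(T)+V_0$ satisfy \eqref{eq:data} with an $L$ that is independent of $T$ and $V_0$. Apply
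Theorem~\ref{thm:backward}, taking $\tilde W=W_S$ in part (3).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:backward}}
All constants in this proof depend only on $s$ and $L$.

\step{Step 1: Existence down to the singularity}
We compare with the constant solution $\bar Z=(1,0,0,0)$. If $T_1$ is small, \eqref{eq:data}
confines $(\eps(T),W_T)$ to a fixed compact subset of the domain of
$(\eps,W)\mapsto\Phi_\eps^{-1}(W)$. By \eqref{eq:Moser}, there are then $M\ge2$ and $R_0$ such that
\[
  2/M\le\nu(T)\le M/2,\qquad\Nc_s(Z-\bar Z)(T)\le R_0 .
\]
Note that $\Nc_r(\bar Z)=\norm{1}_0$ for every $r$. Set $R=C_0(M)R_0+\norm{1}_0+1$, and require
$T_1\le T_0(M,R,r)$ for $r=s$ and $r=s-1$. Consider any interval $[\tau_1,T]$, $\tau_1>0$, on which
the solution exists and satisfies
\begin{equation}\label{eq:bootstrap}
  1/M\le\nu\le M,\qquad\Nc_s(Z)\le R .
\end{equation}
On this interval, \eqref{eq:bwd} gives $\Nc_s(Z)\le R-1$. The top row of $B$ vanishes, so
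\eqref{eq:U} gives
\begin{equation}\label{eq:dnu}
  \norm{\partial_\tau\nu}_{s-1}\lesssim\tau^{b_3}.
\end{equation}
Hence $|\nu-\nu(T)|\le1/(2M)$ if $T_1$ is small, and all the inequalities in \eqref{eq:bootstrap}
hold with a fixed margin. Away from $\tau=0$, they also keep $U$ bounded in $H^s$ with values in a
compact subset of $\Omega$. By continuity and the continuation criterion, the solution exists and
satisfies \eqref{eq:bootstrap} on $(0,T]$. It is unique by the local theory. Since $DW$ is a smooth
function of $U$ and $W=\Phi_\eps(Z)$, \eqref{eq:Moser} gives $\norm{DW}_s+\norm{W}_{s-1}\le C$.

\step{Step 2: Limits and their dependence on the data}
By \eqref{eq:bootstrap}, $Z$ is bounded in $H^{s-1}$, so \eqref{eq:F} gives
$\norm{\partial_\tau Z}_{s-2}\lesssim1$. Integrating this bound and \eqref{eq:dnu}, we obtain a
limit $Z(0)$ with
\[
  \norm{\nu(\tau)-\nu(0)}_{s-1}\lesssim\tau^{1+b_3},\qquad\norm{Z(\tau)-Z(0)}_{s-2}\lesssim\tau .
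\]
It lies in $H^{s-1}$ by weak compactness, and $\nu(0)\ge1/M$. Put $W(0)=\Phi_0(Z(0))$, and recall
that $\Phi_0(Z)=(\nu^\kappa,\nu^{2\kappa}\xi)$. Part (1) now follows from \eqref{eq:WZ} and
\eqref{eq:Moser}. Part (2) is alternative (b) of Theorem~\ref{thm:forward}, because $W$ is bounded
in $H^{s-1}\subset H^{k+\ell}$.

For part (3), both $Z$ and $\tilde Z$ satisfy \eqref{eq:bootstrap}. So \eqref{eq:bwd} applies to
this pair with $r=s-1$, and together with \eqref{eq:Moser} it gives
\[
  \norm{(\nu-\tilde\nu)(\tau)}_{s-1}+\norm{(\xi-\tilde\xi)(\tau)}_{s-2}
  \lesssim\norm{(Z-\tilde Z)(T)}_{s-1}\lesssim\norm{W_T-\tilde W_T}_{s-1}.
\]
Let $\tau\searrow0$ and apply $\Phi_0$.\hfill$\Box$

\subsection{Comparison with the original statements}\label{sec:comparison}
Beyer and Oliynyk rescale the $x^i$ by constants and use a negative time, which we call $\hat t$,
with $|\hat t|$ proportional to $t^{1-p_1}$. Their exponents are $\Gamma_i=(\kappa-p_i)/(1-p_1)$,
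and their restriction on the equation of state is \eqref{eq:stable}. Thus
$b_i=\Gamma_i/(1-\Gamma_1)$ and, up to constant factors,
\[
  \tau=|\hat t|^{1-\Gamma_1},\qquad\tau^{b_i}=|\hat t|^{\Gamma_i}.
\]
Up to constant factors and the symmetry $V\mapsto-V$, their rescaled components
$(|\hat t|^{-\Gamma_1}V^0,|\hat t|^{-2\Gamma_i}V^i)$ are our $W$, their asymptotic data $v_*$ are
our $W_*$, and their variable $T^{-1}V$ is our $DW$.

Their existence theorem \cite[\S3.1]{BO} takes $W_*\in H^{k+\ell}$ with $k\ge3$ and
$\ell>\Gamma_1/q$, where $q=\min\{1-\Gamma_1,2\Gamma_3\}$. It gives an $X^k$ solution with
\[
  \norm{W-W_*}_k\lesssim|\hat t|^{\min\{1-\Gamma_1,\;\Gamma_3,\;\ell q-\Gamma_1\}},
\]
which is unique among classical solutions with $\norm{D(\tilde W-W)}_{C^1}\lesssim|\hat t|^\mu$ for
some $\mu>\Gamma_1$. Their condition on $\ell$ implies $\ell>b_1$. The exponent of $|\hat t|$ in
\eqref{eq:decay} is $\min\{1-\Gamma_1,\,2\Gamma_3,\,\ell(1-\Gamma_1)-\Gamma_1\}$, which is at least
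as large as theirs, and their uniqueness hypothesis implies (a). So Theorem~\ref{thm:forward}
contains this result.

Their stability theorem \cite[\S3.2]{BO} has the setting of Corollary~\ref{cor:stability} with
$s=k+\ell_0$, under the stronger assumptions
\[
  \ell>\frac{\Gamma_1}{q},\qquad\ell_0\ge\ell+2,\qquad
  \ell_0>\ell+\frac32+\frac{\Gamma_1}{2\Gamma_3}.
\]
In particular, $s-2\ge k+\ell$. Besides global existence with $DW_C$ bounded in $H^s$, it makes
three assertions.
\begin{enumerate}
\item For every $\sigma>0$, the component $W_C^0$ converges in $H^{s-1}$ at the rate
$|\hat t|^{1-\Gamma_1+\Gamma_3}+|\hat t|^{2\Gamma_3-2\sigma}$, while $W_C^1,W_C^2$ converge in
$H^{k+\ell}$ and $W_C^3$ in $H^{s-2}$ at the rate
$|\hat t|^{1-\Gamma_1}+|\hat t|^{2\Gamma_3-4\sigma}$. Theorem~\ref{thm:backward}(1) gives this even
for $\sigma=0$.
\item $W_C$ is the solution of the singular initial value problem with data $W_C(0)$. This is
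Theorem~\ref{thm:backward}(2).
\item The norms $\norm{W_C^0(0)-W_*^0}_{s-1}$ and $\norm{W_C^i(0)-W_*^i}_{k+\ell}$ are bounded by a
constant times the sum of $\norm{V_0}_s$ and positive powers of the initial time. Estimate
\eqref{eq:close} gives this without the powers of the initial time, an improvement that was
anticipated in \cite{BO}.
\end{enumerate}
Hence both precise theorems of \cite{BO} follow, on vacuum and on scalar field Kasner backgrounds.

\end{document}
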